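\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,natbib,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bm}{\boldsymbol}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\av{\mathop{\mathrm{ave}}\nolimits}
\def\A{{\bf A}} \def\B{{\bf B}} \def\D{{\bf D}}
\def\R{{\bf R}} \def\S{{\bf S}} \def\I{{\bf I}}
\def\X{{\bm X}} \def\Y{{\bm Y}} \def\V{{\bm V}}
\def\W{{\bm W}} \def\G{{\bm G}}
\def\x{{\bm x}} \def\y{{\bm y}} \def\w{{\bm w}} \def\m{{\bm m}}
\def\bu{{\bm u}} \def\bv{{\bm v}} \def\be{{\bm e}} \def\br{{\bm r}}
\def\bmu{{\bm\mu}} \def\bms{{\bm\Sigma}}
\def\bmo{{\bm\Omega}} \def\bd{{\bm\delta}}
\def\cp{\overset{p}{\longrightarrow}}
\def\cd{\overset{\mathcal L}{\longrightarrow}}

\begin{document}

\title{High Dimensional Spatial Rank Test without Conditions on Dimension, Correlation or Moments}
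\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the leave-out spatial rank statistic of Feng (2015) for comparing the centers of two elliptical populations of the same shape. With a closed-form estimator of the coordinate scales, its null distribution is within $Cn_0^{-1/10}$ of a weighted chi-square law, where $n_0$ is the smaller sample size and $C$ is an absolute constant. The dimension, the scatter matrix and the radial law are arbitrary. The limit is normal if and only if the correlation matrix satisfies $\tr(\R^4)=o(\tr^2(\R^2))$. With the original fixed-point scale estimator, this condition alone also gives asymptotic normality, but the variance needs a correction that depends on the radial law. We also treat bootstrap calibration, local power and unequal scatter matrices.
\end{abstract}

{\it Keywords}: Elliptical distribution; Leave-out statistic; Multiplier bootstrap; Spatial rank

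\section{Introduction}
When there are more variables than observations, two locations are usually compared through a Euclidean distance. See \cite{BS} and \cite{CQ} for tests based on means, and \cite{PA} for a version that does not depend on the units of the variables. Such tests lose power under heavy tails, which led to the spatial sign tests of \cite{WPL} and \cite{FZW}.

A two-sample sign test has to estimate the centers, and this limits the dimension $p$ to about the square of the sample size $n$. \cite{F15} avoided that step by using spatial ranks with leave-out scale estimators; see also \cite{FZL} and \citet[Section 2.8.3]{F26}. The main theorem of \cite{F15} asserts asymptotic normality for two elliptical populations that differ only in location, under the conditions
\begin{itemize}
\item[(C1)] $n_1/n\to\kappa\in(0,1)$;
\item[(C2)] $\tr(\R^4)=o(\tr^2(\R^2))$;
\item[(C3)] $\log p=o(n)$ and $\tr(\R^2)-p=o(p^2/n)$.
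\end{itemize}
Here $\R$ is the correlation matrix associated with the scatter matrix. \cite{CC} studied the same statistic without scale estimation, for randomly scaled mixing sequences. They let the dimension tend to infinity before the sample sizes, and their variance depends on the random scale.

Later work has allowed strong correlation, under which weighted chi-square limits appear. \cite{WX} treated the statistic of \cite{CQ} under fourth moment conditions. \cite{ZF} treated the one-sample sign statistic without scale estimation. The closest result is that of \cite{FW}, who obtained a weighted chi-square limit and a wild bootstrap for a two-sample sign test standardized by quantiles of pairwise differences. They assume $\log p=o(n)$ and inverse moments of the radius, and for a bounded spectrum they need $p=o\{n^2/\log^2(p+n)\}$. For statistics based on means, leave-out standardization is combined with a multiplier bootstrap in the preprint arXiv:2612.46431.

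In this article we show that the null theory of the spatial rank test needs none of these restrictions. We estimate each scale by a geometric mean of pairwise differences. The null law, and its bootstrap estimate, then obey an error bound that is uniform over all $p\ge2$, all scatter matrices, all radial laws and all ratios $n_1/n_2$. Condition (C2) is necessary and sufficient for a normal limit. For the original statistic of \cite{F15}, we prove that the scale estimator exists and that (C1) and (C3) can both be dropped. The standard deviation given there has to be multiplied by a factor in $(2/3,1]$. This factor stays away from one for multivariate $t$-distributions and for normal scale mixtures. The proofs are in the appendices.

\section{High-Dimensional Spatial Rank Test}
\subsection{The test statistic}
For $g=1,2$, let $\X_{g1},\ldots,\X_{gn_g}$ be independent random samples from elliptical distributions on $\mathbb R^p$, $p\ge2$. Population $g$ has center $\bmu_g$, a positive definite scatter matrix $\bms_g$, and no atom at $\bmu_g$. The hypothesis is $H_0:\bmu_1=\bmu_2$. Write $n=n_1+n_2$ and $n_0=\min(n_1,n_2)\ge4$. Let $|\cdot|$ be the Euclidean norm, and put $U(\x)=\x/|\x|$ and $U(\bm0)=\bm0$.

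Let $I=(i,j,s,t)$ range over $i\ne j$ in the first sample and $s\ne t$ in the second, and let $\av_I$ denote the average over $I$. The statistic of \cite{F15} is
\[
T_n=\av_I h_I,\qquad
h_I=U\big(\hat\D_I^{-1/2}(\X_{1i}-\X_{2s})\big)^T
U\big(\hat\D_I^{-1/2}(\X_{1j}-\X_{2t})\big),
\]
where the diagonal matrix $\hat\D_I$ is computed from the observations outside $I$. We consider two choices. In both, $\X_1,\ldots,\X_N$ denote the $N=n_g-2$ retained observations of sample $g$.

The {\it fixed-point estimator} is the original one. Let $\hat\D_g$ be a positive diagonal matrix of trace $p$ such that
\begin{equation}\label{fp}
\diag\Big\{\sum_{j=1}^N{\bm R}_j{\bm R}_j^T\Big\}\propto\I_p,\qquad
{\bm R}_j=\frac1N\sum_{l=1}^NU\big(\hat\D_g^{-1/2}(\X_j-\X_l)\big),
\end{equation}
and put $\hat\D_I=(n_1\hat\D_1+n_2\hat\D_2)/n$. Lemma \ref{lfp} shows that a solution exists almost surely. Our results hold for every measurable choice of solution.

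The {\it geometric estimator} is explicit:
\[
\log(\hat\D_g)_{kk}=\frac1{N(N-1)}\sum_{j\ne l}\log(X_{jk}-X_{lk})^2,\qquad
\hat\D_I=\hat\D_1^{n_1/n}\hat\D_2^{n_2/n}.
\]
Like the estimator of \cite{FW}, it uses coordinatewise pairwise differences. On the logarithmic scale, the size of the radii contributes the same term to every coordinate. This term cancels in $U$, so no moment condition is needed. The resulting $T_n$ is exactly invariant under a common shift and under rescaling of the coordinates.

\subsection{Theoretical Results}
Put $\D=\diag(\bms_1)^{n_1/n}\diag(\bms_2)^{n_2/n}$. The standardized errors can be written as
\[
\Y_{gi}=\D^{-1/2}(\X_{gi}-\bmu_g)=\xi_{gi}\S_g^{1/2}\bu_{gi},\qquad \tr(\S_g)=1,
\]
where $\bu_{gi}$ is uniform on the sphere of radius $\sqrt p$ and independent of $\xi_{gi}>0$. Let $\lambda=\max_g\lambda_{\max}(\S_g)$. We use one of two assumptions.
\begin{itemize}
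\item[(A1)] The two populations differ only in location.
\item[(A2)] For a constant $K$, we have $1/K\le n_1/n_2\le K$, $P(\xi_{11}\le K\xi_{21})\ge1/K$ and $P(\xi_{21}\le K\xi_{11})\ge1/K$.
\end{itemize}
Assumption (A1) is the model of \cite{F15}. Under it, $\S_1=\S_2=\R/p$ and $\lambda=\lambda_{\max}(\R)/p$. Assumption (A2) allows different scatter matrices and different radial laws. We treat two cases together:
\begin{center}
\begin{tabular}{lll}
Case G: & geometric estimator, (A1) or (A2), & $\epsilon_n=n_0^{-1/10}$;\\
Case F: & fixed-point estimator, (A1), & $\epsilon_n=(\lambda+1/n_0)^{1/20}$.
\end{tabular}
\end{center}
In limit statements, the dimension and both populations may vary arbitrarily with the sample sizes.

Let $\W_{is}=\Y_{1i}-\Y_{2s}$, and write $\W=\W_{11}$. Define
\begin{gather*}
\V_{1i}=E\{U(\W_{is})\mid\Y_{1i}\},\qquad \V_{2s}=-E\{U(\W_{is})\mid\Y_{2s}\},\qquad \A_g=E(\V_{g1}\V_{g1}^T),\\
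\bmo=\frac{\A_1}{n_1}+\frac{\A_2}{n_2},\qquad \sigma_n^2=2\tr(\bmo^2),\qquad
Q(\m)=|\G+\m|^2-\tr(\bmo),\quad \G\sim N(\bm0,\bmo).
\end{gather*}
Thus $Q(\bm0)$ is a centered sum of independent $\chi_1^2$ variables, weighted by the eigenvalues of $\bmo$. Let $d(X,Y)=\sup_x|P(X\le x)-P(Y\le x)|$.

\begin{thm}\label{t1}
In Cases G and F, under $H_0$,
\[
d\big(T_n,Q(\bm0)\big)\le C\epsilon_n .
\]
The constant $C$ is absolute under (A1), and depends only on $K$ under (A2).
\end{thm}

To describe the normal regime under (A1), let $\xi_1,\xi_2,\xi_3$ be independent copies of $\xi_{11}$ and put
\[
\tau=E\frac{\xi_1^2}{\sqrt{(\xi_1^2+\xi_2^2)(\xi_1^2+\xi_3^2)}},\qquad
\tilde\sigma_n^2=\Big\{\frac1{2n_1(n_1-1)}+\frac1{2n_2(n_2-1)}+\frac1{n_1n_2}\Big\}\frac{\tr(\R^2)}{p^2}.
\]
The second quantity is the variance stated by \cite{F15}. The first is the mean cosine of an angle of the triangle with vertices $(\xi_1,0,0)$, $(0,\xi_2,0)$, $(0,0,\xi_3)$. The three cosines of a triangle have a sum in $(1,3/2]$, with the maximum only for an equilateral triangle. Hence $1/3<\tau\le1/2$, and $\tau=1/2$ only if $\xi_1$ is constant.

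\begin{cor}\label{c1}
Assume (A1), $H_0$ and $n_0\to\infty$.
\begin{itemize}
\item[(i)] Under (C2) alone, $\sigma_n/(2\tau\tilde\sigma_n)\to1$, and with either estimator
\[
T_n/(2\tau\tilde\sigma_n)\cd N(0,1).
\]
\item[(ii)] If (C2) fails, then with the geometric estimator no nonrandom centering and scaling of $T_n$ converges to $N(0,1)$. The same holds for the fixed-point estimator if $\lambda\to0$.
\end{itemize}
\end{cor}

So the conclusion $T_n/\tilde\sigma_n\cd N(0,1)$ of \citet[Theorem 1]{F15} is correct only when $\tau\to1/2$. Lemma 3 in the supplement of that paper asserts this limit in general, and Section 3 gives counterexamples.

Next we calibrate the test. Let $e_{gi}$ be independent Rademacher signs, independent of the data, and put
\[
T_n^*=\av_I\,(e_{1i}+e_{2s})(e_{1j}+e_{2t})h_I .
\]
The kernels $h_I$ are not recomputed. Given the data, let $t_\alpha^*$ be the upper $\alpha$ quantile of $T_n^*$, let $\hat\sigma_n^2$ be its variance, and let $d^*$ be its Kolmogorov distance from $Q(\bm0)$. We reject $H_0$ when $T_n>t_\alpha^*$.

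\begin{pro}\label{p1}
In Cases G and F, under $H_0$ and with $C$ as in Theorem \ref{t1},
\[
E(d^*)\le C\epsilon_n,\qquad |P(T_n>t_\alpha^*)-\alpha|\le C\epsilon_n^{1/2}.
\]
If $\epsilon_n\to0$, then $\hat\sigma_n/\sigma_n\cp1$.
\end{pro}

Under (A1) and (C2) one may therefore also compare $T_n/\hat\sigma_n$ with a normal quantile.

We turn to alternatives. Put $\bd=\D^{-1/2}(\bmu_1-\bmu_2)$ and $\m=E\,U(\W+\bd)$. We call the alternative local if
\begin{itemize}
\item[(A3)] $\rho^2:=E|U(\W+\bd)-U(\W)|^2\le L\sigma_n$ for a constant $L$.
\end{itemize}

\begin{thm}\label{t2}
In Cases G and F, under (A3), $d(T_n,Q(\m))\le C\epsilon_n$, where $C$ may now also depend on $L$. If $\epsilon_n\to0$ and $t_\alpha$ is the upper $\alpha$ quantile of $Q(\bm0)$, then for fixed $\alpha\in(0,1)$,
\[
P(T_n>t_\alpha^*)-P\{Q(\m)>t_\alpha\}\to0 .
\]
\end{thm}

An inverse moment condition makes the noncentrality explicit.

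\begin{cor}\label{c2}
Assume (A1), (C2) and $n_0\to\infty$. Let $c_0=E|\W|^{-1}<\infty$, and suppose that $E|\W|^{-2}=O(c_0^2)$ and $c_0^2|\bd|^2=O(\tilde\sigma_n)$. Then with either estimator
\[
\frac{T_n-c_0^2(\bmu_1-\bmu_2)^T\D^{-1}(\bmu_1-\bmu_2)}{2\tau\tilde\sigma_n}\cd N(0,1).
\]
\end{cor}

\cite{F15} gives $2c_0^2E(\xi_1^2)$ as the efficiency relative to the test of \cite{PA}. With the corrected variance, the same comparison gives
\[
{\rm ARE}=c_0^2E(\xi_1^2)/\tau\ge1/(2\tau)\ge1,
\]
because $E|\W|^2=2E(\xi_1^2)$ and $c_0^2E|\W|^2\ge1$.

\section{Examples}
We illustrate the results by two calculations under (A1), with $n_0,p\to\infty$.

(I) {\it Normal scale mixtures.} Let $\X_{gi}-\bmu_g$ be a normal vector multiplied by an independent positive variable with a fixed law. By dominated convergence, $\tau$ tends to the value obtained by giving $\xi_1$ that law. The limit is below $1/2$ unless the law is degenerate, so it is below $1/2$ for every multivariate $t$-distribution. For the mixture $0.8N(\bm0,\R)+0.2N(\bm0,9\R)$ used by \cite{F15},
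\[
\tau\to0.8\Big(\frac{0.8}{\sqrt2}+\frac{0.2}{\sqrt{10}}\Big)^2+0.2\Big(\frac{2.4}{\sqrt{10}}+\frac{0.2}{\sqrt2}\Big)^2\approx0.4786 .
\]
Take $\R=\I_p$ and $n_1=n_2=p$, so that (C1)--(C3) hold. The normal limit of $T_n/\tilde\sigma_n$ then has variance about $0.916$. The relative efficiency is about $1.72$, where the uncorrected formula gives $1.65$.

(II) {\it Equal correlations.} Let all off-diagonal entries of $\R$ equal $\varrho\in[0,1)$. Then (C2) holds exactly when $\varrho\sqrt p\to0$. By Lemma \ref{llow}, $\A_1$ has an eigenvalue of order at least $\varrho$ in the direction $(1,\ldots,1)^T$. Its other eigenvalues are equal by symmetry, and so are at most $1/(p-1)$. If $\varrho\sqrt p\to\infty$, it follows that in Case G the null limit of $T_n/\sigma_n$ is $(\chi_1^2-1)/\sqrt2$. A nominal $5\%$ normal test then has limiting size $6.8\%$, while the bootstrap test keeps its level.

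\section{Discussion}
With the geometric estimator, the null distribution and the calibration of the spatial rank test are now known throughout the elliptical location model. Two questions remain open. First, we analyze the fixed-point estimator only when $\lambda_{\max}(\R)=o(p)$, a range that contains (C2). We study the solutions of (\ref{fp}), and do not prove that a particular iteration finds one. Second, we do not claim that the exponents in $\epsilon_n$ are sharp. The bounds establish uniformity, and accuracy in small samples would have to be assessed by simulation.

\appendix
\section{Proofs of Theorems}
Write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|_F$ for the Frobenius norm. Put $\nu=\max_g\|\S_g\|_F$, so that $\lambda\le\nu\le\sqrt\lambda$. Constants in $\lesssim$ depend only on $q$, and on $K$ and $L$ where these are in force.

A bound involving $q$ is asserted for every fixed $q\ge2$, once $n_0$ exceeds a threshold depending only on $q$. ``For small $\lambda$'' means that, in addition, $\lambda$ is below a threshold depending only on $q$. The proofs use finitely many values of $q$. The distance bounds are trivial when one of the corresponding thresholds is violated.

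We label observations by $\beta,\gamma$. Let $\Delta_\beta F$ be $F$ minus its value after observation $\beta$ is replaced by an independent copy. Set $\eta=\epsilon_n^5$, so that $\eta=n_0^{-1/2}$ in Case G and $\eta=(\lambda+1/n_0)^{1/4}$ in Case F. Fix $I$. We call $F$ {\it regular of size $s$ with limit $F^\circ$} if, for all distinct $\beta,\gamma\notin I$,
\begin{equation}\label{reg}
\|F\|_q\lesssim s,\quad \|F-F^\circ\|_q\lesssim\eta s,\quad
\|\Delta_\beta F\|_q\lesssim s/n_0,\quad \|\Delta_\beta\Delta_\gamma F\|_q\lesssim\eta s/n_0 .
\end{equation}
We use three rules.
\begin{itemize}
\item A combination $\sum_kc_kF_k$ of regular variables with nonrandom coefficients is regular of size $\sum_k|c_k|s_k$.
\item A product of two regular variables is regular, and the sizes multiply.
\item If $F>0$ is regular of size one, $F^\circ\in[1/3,3]$ and $\|1/F\|_q\lesssim1$, then each fixed real power of $F$ is regular of size one.
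\end{itemize}
These follow from the inequalities of Minkowski and H\"older, the product rule for differences and the mean value theorem. The extra terms in a second difference contain two first differences, and $n_0^{-2}\le\eta/n_0$.

The following lemmas are proved in Appendix B.

\begin{lemma}\label{lmom}
Let $\y,\y'$ be independent copies of $U(\W)$, and let $\bv$ be nonrandom.
\begin{itemize}
\item[(i)] $\|\bv^T\y\|_4\lesssim\sqrt\nu\,|\bv|$.
\item[(ii)] If $(b_k)$ is independent of $(\y,\y')$, then $\|\sum_kb_ky_ky_k'\|_4\lesssim\nu\max_k\|b_k\|_4$.
\item[(iii)] Under (A1) and for small $\lambda$, $|\bv^T(\A_1-\tau\S_1)\bv|\lesssim\sqrt\lambda\,\bv^T\S_1\bv$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{llow}
Under (A1) or (A2), $\be^T\A_g\be\gtrsim\be^T\S_g\be$ for every eigenvector $\be$ of $\S_g$. Consequently $\nu\lesssim n_0\sigma_n$.
\end{lemma}

\begin{lemma}\label{lvar}
Split $I$ into the blocks $B_1=\{(1,i),(2,s)\}$ and $B_2=\{(1,j),(2,t)\}$, and let $E_B$ integrate out the observations in $B$. Let $H_I$ be functions of the data such that $\|H_I\|_2\le\delta_0$, $\|\Delta_\beta H_I\|_2\le\delta_1$ and $\|\Delta_\beta\Delta_\gamma H_I\|_2\le\delta_2$ for distinct $\beta,\gamma\notin I$.
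\begin{itemize}
\item[(i)] If $E_{B_1}H_I=0$, then $\|\av_IH_I\|_2\lesssim\delta_0/\sqrt{n_0}+\delta_1$.
\item[(ii)] If also $E_{B_2}H_I=0$, then $\|\av_IH_I\|_2\lesssim\delta_0/n_0+\delta_1/\sqrt{n_0}+\delta_2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lgeo}
In Case G, $\hat\D_I$ is a random scalar multiple of $\D\,\diag(a_1,\ldots,a_p)^{-1}$, where the $a_k$ depend only on the observations outside $I$. Uniformly in $k$ and $I$, $a_k$ is regular of size one with limit one, and $\|1/a_k\|_q\lesssim1$.
\end{lemma}

\begin{lemma}\label{lfp}
Equation (\ref{fp}) has a solution almost surely. In Case F, the conclusion of Lemma \ref{lgeo} holds for small $\lambda$.
\end{lemma}

These lemmas bound moments of one coordinate at a time. We never need to control $\max_k|a_k-1|$, and this is why no condition on $\log p$ arises.

\subsection{Proof of Theorem \ref{t1}}
We prove $d(T_n,Q(\m))\lesssim\epsilon_n$ under (A3). Theorem \ref{t1} is the case $\bd=\bm0$. We repeatedly use
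\[
\nu\lesssim n_0\sigma_n,\qquad |\m|^2\le\rho^2\lesssim\sigma_n,\qquad n_0^{-1/2}\le\eta .
\]

{\it Step 1: removing the scale estimator.} Put $\x=U(\W_{is}+\bd)$ and $\y=U(\W_{is})$, and define $\x',\y'$ in the same way from $\W_{jt}$. Let ${\bf a}=\diag(a_k)$, $\zeta_\x=(\x^T{\bf a}\x)^{-1/2}$ and $\w=\zeta_\x\x-\zeta_\y\y$. Then
\begin{equation}\label{dec}
h_I=\zeta_\y\zeta_{\y'}\,\y^T{\bf a}\y'+\zeta_\y\,\y^T{\bf a}\w'+\zeta_{\y'}\,\w^T{\bf a}\y'+\w^T{\bf a}\w'.
\end{equation}
The three objects $(\x,\y)$, $(\x',\y')$ and ${\bf a}$ are independent. For a fixed unit vector $\x$, Jensen's inequality gives $\zeta_\x^2\le\sum_kx_k^2/a_k$. So $\zeta_\x$ is regular of size one with limit one, uniformly in $\x$. Also
\[
\zeta_\x-\zeta_\y=\frac{\zeta_\x^2\zeta_\y^2}{\zeta_\x+\zeta_\y}\sum_ka_k(y_k^2-x_k^2)
\]
is regular of size $|\x-\y|$ with limit zero. For fixed $\x,\y$, therefore, $w_k$ is regular with limit $x_k-y_k$ and size $s_k=|x_k-y_k|+|y_k||\x-\y|$. Note that $\sum_ks_k^2\lesssim|\x-\y|^2$.

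From each term of (\ref{dec}) subtract its value at ${\bf a}=\I_p$, and call the difference $H_I$.

For the first term, Lemma \ref{lmom}(ii) shows that $\y^T{\bf a}\y'$ satisfies (\ref{reg}) with $q=4$ and size $\nu$. The whole term then satisfies (\ref{reg}) with $q=2$. It is odd in each of the symmetric vectors $\y$ and $\y'$. Lemma \ref{lvar}(ii) gives
\[
\|\av_IH_I\|_2\lesssim\eta\nu/n_0+\nu n_0^{-3/2}\lesssim\eta\sigma_n .
\]

For the second term, condition on $(\x',\y')$. By Lemma \ref{lmom}(i) and the inequality $\|\,|\bv|\,\|_4^2\le\sum_k\|v_k\|_4^2$, the variable $\y^T{\bf a}\w'$ satisfies (\ref{reg}) with $q=4$ and size $\sqrt\nu|\x'-\y'|$. Multiplying by $\zeta_\y$ and removing the conditioning, we obtain (\ref{reg}) with $q=2$ and size $\sqrt\nu\rho$. The term is odd in $\y$, so Lemma \ref{lvar}(i) gives
\[
\|\av_IH_I\|_2\lesssim\sqrt\nu\rho\,(\eta/\sqrt{n_0}+1/n_0)\lesssim\eta\sigma_n .
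\]
The third term is the same with the blocks exchanged.

Given the observations in $I$, the last term is regular of size $|\x-\y||\x'-\y'|$. Hence $\|H_I\|_2\lesssim\eta\rho^2$. Collecting these bounds,
\begin{equation}\label{s1}
\|T_n-\av_I\x^T\x'\|_2\lesssim\eta\sigma_n,\qquad
\|h_I-\y^T\y'\|_2\lesssim\eta\nu+\sqrt\nu\rho+\rho^2 .
\end{equation}

{\it Step 2: projection.} Write $\x=\y+\m+\br$, where $E\br=\bm0$ and $E|\br|^2\le\rho^2$. By Lemmas \ref{lmom}(i) and \ref{lvar}, with $\delta_1=\delta_2=0$,
\[
\|\av_I(\y^T\br'+\br^T\y'+\br^T\br')\|_2\lesssim\frac{\sqrt\nu\rho+\rho^2}{n_0},\qquad
\|\av_I\m^T(\br+\br')\|_2\lesssim\frac{\rho^2}{\sqrt{n_0}} .
\]
Next write $\y=\V_{1i}-\V_{2s}+{\bm P}_{is}$, where ${\bm P}_{is}$ has mean zero in each of its two observations, and expand $(\y+\m)^T(\y'+\m)$. A term containing a ${\bm P}$ has mean zero in every observation that it involves. Such terms are therefore orthogonal unless their index sets agree. By Lemma \ref{lmom}, the averages of the types $\V^T{\bm P}$, ${\bm P}^T{\bm P}$ and $\m^T{\bm P}$ have $L^2$ norms $O(\nu n_0^{-3/2})$, $O(\nu n_0^{-2})$ and $O(\sqrt\nu\rho/n_0)$. Thus
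\begin{equation}\label{s2}
\big\|T_n-Z(\V)-2\m^T(\bar\V_1-\bar\V_2)-|\m|^2\big\|_2\lesssim\eta\sigma_n,\qquad
Z(\V)=\sum_{\beta\ne\gamma}c_{\beta\gamma}\V_\beta^T\V_\gamma .
\end{equation}
Here $c_{\beta\gamma}=1/\{n_g(n_g-1)\}$ within sample $g$, and $c_{\beta\gamma}=-1/(n_1n_2)$ between the samples.

{\it Step 3: Gaussian replacement.} Steps 3 and 4 follow the method of \cite{MOO}; see \cite{HLDG}, \cite{WX} and \cite{ZF} for related arguments on quadratic statistics. In (\ref{s2}), replace the $\V_\beta$ one at a time by independent centered normal vectors $\G_\beta$ with the same covariances.

Lemma \ref{lmom} and conditional Jensen give $\|\V_\beta^T\V_\gamma\|_4\lesssim\nu$ and $\|\m^T\V_\beta\|_4\lesssim\sqrt\nu\rho$. These bounds persist after replacement, since $\|\bv^T\G_\beta\|_4\le3^{1/4}\|\bv^T\V_\beta\|_4$ for all $\bv$. For $\beta$ in sample $g$, the part of the statistic that involves $\V_\beta$ is
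\[
b_\beta=2\sum_{\gamma\ne\beta}c_{\beta\gamma}\V_\beta^T\V_\gamma\pm2\m^T\V_\beta/n_g .
\]
Given $\V_\beta$, the terms of the sum are independent and centered. Since $\sum_\gamma c_{\beta\gamma}^2\lesssim n_g^{-2}n_0^{-1}$, we get $\|b_\beta\|_4\lesssim\sigma_n\sqrt{n_0}/n_g$ and $\sum_\beta Eb_\beta^4\lesssim\sigma_n^4/n_0$.

Both $\V_\beta$ and $\G_\beta$ are symmetric, so their moments agree up to order three. By Taylor's formula, the replacements change the characteristic function of the statistic divided by $\sigma_n$ by $O(t^4/n_0)$ in total. The Gaussian statistic equals
\[
|\bar\G_1-\bar\G_2+\m|^2-\tr(\hat\A_1)/n_1-\tr(\hat\A_2)/n_2,
\]
where $\hat\A_g$ is the sample covariance matrix of the $\G_{gi}$. The variance of $\tr(\hat\A_g)$ is $2\tr(\A_g^2)/(n_g-1)$. So this statistic is within $O(\sigma_n/\sqrt{n_0})$ of $Q(\m)$ in $L^2$. Altogether,
\begin{equation}\label{cf}
\big|Ee^{{\rm i}tT_n/\sigma_n}-Ee^{{\rm i}tQ(\m)/\sigma_n}\big|\lesssim\eta|t|+t^4/n_0 .
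\end{equation}

{\it Step 4: smoothing.} A quadratic polynomial $f$ of a normal vector satisfies $P(|f|\le\varepsilon\|f\|_2)\lesssim\sqrt\varepsilon$ \citep{CW}. The variance of $Q(\m)$ is at least $\sigma_n^2$, so
\begin{equation}\label{ac}
\sup_xP\{|Q(\m)-x|\le\varepsilon\sigma_n\}\lesssim\sqrt\varepsilon .
\end{equation}
The smoothing inequality \citep[Chapter V, Theorem 1]{Pe} gives, for variables with characteristic functions $\varphi_X,\varphi_Y$ and any $t_0>0$,
\begin{equation}\label{sm}
d(X,Y)\lesssim\int_{-t_0}^{t_0}\frac{|\varphi_X(t)-\varphi_Y(t)|}{|t|}\,dt+\sup_xP(|Y-x|\le1/t_0).
\end{equation}
With $t_0=\eta^{-2/5}$, (\ref{cf}) and (\ref{ac}) yield $d(T_n,Q(\m))\lesssim\eta^{3/5}+\eta^{2/5}+\eta^{1/5}\lesssim\epsilon_n$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p1}}
We prove the claims about $d^*$ and $\hat\sigma_n$ under (A3). The multipliers attached to two quadruples are uncorrelated unless the quadruples share at least two observations. This happens for a fraction $O(n_0^{-2})$ of the pairs. By (\ref{s1}), replacing $h_I$ by $\y^T\y'$ therefore changes $T_n^*$ by $O(\eta\sigma_n)$ in $L^2$.

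As a function of the pairs $(e_\beta,\Y_\beta)$, the vector $(e_{1i}+e_{2s})\y$ has projections $e_{1i}\V_{1i}$ and $-e_{2s}\V_{2s}$. The argument of Step 2 gives
\begin{equation}\label{b1}
\|T_n^*-Z(e\V)\|_2\lesssim\eta\sigma_n .
\end{equation}

Let $\varphi^*$ be the characteristic function of $Z(e\V)/\sigma_n$ given the data, and let $\varphi$ be that of $Z(\G)/\sigma_n$. Step 3 gives $E\varphi^*(t)=\varphi(t)+O(t^4/n_0)$. Following \cite{H52}, take a second independent set of signs $e'$. The vector $(e_\beta\V_\beta,e'_\beta\V_\beta)$ is symmetric, and its two halves are uncorrelated. Applying Step 3 to $Z(e\V)-Z(e'\V)$ replaces these halves by independent normal vectors, so
\[
E|\varphi^*(t)|^2=|\varphi(t)|^2+O(t^4/n_0).
\]
Hence $E|\varphi^*(t)-\varphi(t)|\lesssim t^2/\sqrt{n_0}$. By (\ref{b1}) and Step 3, the conditional characteristic function of $T_n^*/\sigma_n$ differs from that of $Q(\bm0)/\sigma_n$ by $O(\eta|t|+\eta t^2)$ in mean. Now (\ref{sm}) with $t_0=\eta^{-2/5}$ gives $E(d^*)\lesssim\epsilon_n$.

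Put $\varepsilon=\epsilon_n^{1/2}$. By Markov's inequality, $d^*\le\varepsilon$ except with probability $O(\varepsilon)$. On that event $t_{\alpha+2\varepsilon}\le t_\alpha^*\le t_{\alpha-\varepsilon}$, where a quantile is read as $\pm\infty$ if its index leaves $(0,1)$. The bound on the size follows from Theorem \ref{t1}.

Finally, the conditional variance of $Z(e\V)$ is $2\sum_{\beta\ne\gamma}c_{\beta\gamma}^2(\V_\beta^T\V_\gamma)^2$. Its mean is $\sigma_n^2\{1+O(1/n_0)\}$. Its variance is at most a constant times $\nu^4\sum_\beta(\sum_\gamma c_{\beta\gamma}^2)^2\lesssim\sigma_n^4/n_0$. Together with (\ref{b1}), this gives $\hat\sigma_n/\sigma_n\cp1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{t2}}
The distance bound was proved in Section A.1. From any subsequence, extract a further one along which each ordered eigenvalue of $\bmo/\sigma_n$ converges. Then $Q(\bm0)/\sigma_n$ converges in law to a variable $\theta_0N(0,1)+\sum_{r\ge1}\theta_r(\chi_{1,r}^2-1)$, with independent terms, $\theta_r\ge0$ and variance one. Its distribution function is continuous, and strictly increasing wherever it is positive. Since $d^*\cp0$, we obtain $(t_\alpha^*-t_\alpha)/\sigma_n\cp0$. The claim follows from the distance bound and (\ref{ac}). \hfill$\Box$

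\subsection{Proofs of Corollaries \ref{c1} and \ref{c2}}
Under (A1), $\bmo=(1/n_1+1/n_2)\A_1$ and
\[
(\lambda/\nu)^4\le\tr(\R^4)/\tr^2(\R^2)\le(\lambda/\nu)^2 .
\]
So (C2) is equivalent to $\lambda/\nu\to0$. As $\nu\le\sqrt\lambda$, it implies $\lambda\to0$, and hence $\epsilon_n\to0$ in both cases. Lemma \ref{lmom}(iii) then gives $\sigma_n\sim2\tau\tilde\sigma_n$ and $\lambda_{\max}(\bmo)=o(\sigma_n)$. By Lyapunov's theorem, $Q(\bm0)/\sigma_n\cd N(0,1)$. This proves Corollary \ref{c1}(i).

If (C2) fails, then $\lambda/\nu$ is bounded below along a subsequence. By Lemmas \ref{llow} and \ref{lmom}, $\lambda_{\max}(\A_1)\gtrsim\lambda$ and $\|\A_1\|_F=\|\V_{11}^T\V_{12}\|_2\lesssim\nu$. The third moment of $Q(\bm0)/\sigma_n$, which is $2^{3/2}\tr(\A_1^3)/\|\A_1\|_F^3$, is thus bounded below. The fourth moment is at most $15$. So $T_n/\sigma_n$ has a nondegenerate, nonnormal subsequential limit. The convergence of types theorem gives part (ii).

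For Corollary \ref{c2}, write $\y=U(\W)$. We have
\[
|U(\W+\bd)-\y|\le\frac{2|\bd|}{|\W|},\qquad
\Big|U(\W+\bd)-\y-\frac{\bd-\y\y^T\bd}{|\W|}\Big|\lesssim\frac{|\bd|^2}{|\W|^2}.
\]
The second bound is Taylor's formula if $|\bd|\le|\W|/2$, and follows from the first otherwise. The first bound gives (A3). The second, with Lemma \ref{lmom}(i) and the Cauchy--Schwarz inequality, gives
\[
|\m-c_0\bd|\lesssim c_0|\bd|(\sqrt\nu+c_0|\bd|).
\]
Hence $|\m|^2=c_0^2|\bd|^2+o(\sigma_n)$. The term $2\m^T\G$ in $Q(\m)$ has variance at most $4|\m|^2\lambda_{\max}(\bmo)=o(\sigma_n^2)$. Theorem \ref{t2} completes the proof. \hfill$\Box$

\section{Proofs of Lemmas}
Notation introduced within a proof is local to it. We use three standard facts.
\begin{itemize}
\item[(a)] A coordinate $u_1$ of $\bu$ has density proportional to $(1-x^2/p)^{(p-3)/2}$ on $|x|<\sqrt p$. Uniformly in $p\ge2$, it follows that $\sup_cP(|u_1-c|\le x)\lesssim\sqrt x$, and that $P(|u_1|\le x)\gtrsim x$ for $x\le1$.
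\item[(b)] If $f\ge0$ is homogeneous of degree at least two, or of negative degree, then $Ef(\bu)\le Ef(\G)$ for standard normal $\G$. This is Jensen's inequality for $|\G|^2/p$, which is independent of $U(\G)$.
\item[(c)] A $U$-statistic of order $r$ is an average of means of $\lfloor N/r\rfloor$ independent terms \citep{H63}. If its kernel is bounded in $L^q$, it is therefore within $O(N^{-1/2})$ of its expectation in $L^q$. If its kernel $H$ satisfies $Ee^{|H|/8}\lesssim1$, its exponential moments of each fixed order are bounded for large $N$.
\end{itemize}

\subsection{Proof of Lemma \ref{lmom}}
If $\lambda$ exceeds a fixed positive constant, so does $\nu$. Then (i) and (ii) follow from $|\y|=1$ and $\sum_k|y_ky_k'|\le1$. Suppose now that $\lambda$ is small.

Write $\W=\Y_1-\Y_2$, condition on the two radii, and put $s=(\xi_1^2+\xi_2^2)^{1/2}$. Suppose that $\xi_1\ge\xi_2$; the other case is symmetric. Projecting orthogonally to $\Y_2$ gives $|\W|^2\ge s^2\bu_1^T\B\bu_1/2$. Here $\B$ is positive semidefinite and independent of $\bu_1$, its trace is at least $1-\lambda\ge1/2$, and its eigenvalues are at most $\lambda$. Let $\pi_k\le2\lambda$ be these eigenvalues divided by the trace. By (b), the weighted arithmetic--geometric mean inequality and Jensen's inequality,
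\[
E(s/|\W|)^q\lesssim\prod_kE|G_k|^{-q\pi_k}\le(E|G_1|^{-1/2})^{2q}\qquad\mbox{if }4q\lambda\le1 .
\]
With $\S=\S_1+\S_2$, H\"older's inequality and (b) now give
\begin{equation}\label{lin}
\|\bv^T\y\|_q\le\|\bv^T\W/s\|_{2q}\,\|s/|\W|\|_{2q}\lesssim(\bv^T\S\bv)^{1/2}.
\end{equation}
This proves (i). For nonrandom ${\bf b}=\diag(b_k)$, apply (\ref{lin}) first to $\y$, and then to $\y'$ along the eigenvectors of ${\bf b}\S{\bf b}$. We get
\[
\|\y^T{\bf b}\y'\|_4^2\lesssim\|\y'^T{\bf b}\S{\bf b}\y'\|_2\lesssim\tr({\bf b}\S{\bf b}\S)=\sum_{k,l}b_kb_lS_{kl}^2 .
\]
For random ${\bf b}$, condition on ${\bf b}$ and take the $L^2$ norm of the right side. This proves (ii).

Under (A1), fact (b) and the moment bounds for Gaussian quadratic forms give $\|\bu_1^T(\S_1-\I_p/p)\bu_1\|_q+\|\bu_1^T\S_1\bu_2\|_q\lesssim\nu$. So $\||\W|^2/s^2-1\|_q\lesssim\sqrt\lambda$, and therefore
\[
\|\bv^T(\y-\W/s)\|_2\lesssim\sqrt\lambda\,(\bv^T\S_1\bv)^{1/2}.
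\]
For three independent errors, $\bv^T\A_1\bv=E\{\bv^TU(\Y_1-\Y_2)\,\bv^TU(\Y_1-\Y_3)\}$. Replacing each sign by the corresponding $\W/s$ turns this expectation into $\tau\bv^T\S_1\bv$. This proves (iii). \hfill$\Box$

\subsection{Proof of Lemma \ref{llow}}
Under (A1), the two radial inequalities in (A2) hold with $K=2$. By symmetry we may take $g=1$. Let $\be$ be a unit eigenvector of $\S_1$ with eigenvalue $\theta$. Write $\Y_{11}=t\be+\w_1$ and $\Y_{21}=b\be+\w_2$ with $\w_1,\w_2\perp\be$. Put $r=|\w_1-\w_2|$ and $f(x)=x/\sqrt{x^2+r^2}$. Changing the sign of $t$ preserves the joint law, so
\[
(\be^T\A_1\be)^{1/2}\ge E\{{\rm sign}(t)\,\be^T\V_{11}\}=\tfrac12E\{f(|b|+|t|)-f(|b|-|t|)\}.
\]
The last integrand is nonnegative.

Condition on radii with $\xi_{21}\le K\xi_{11}$, and rescale so that $\xi_{11}=1$. By (a) and convexity, $E|\Y_{11}|^{-1/4}\le E|u_1|^{-1/4}\lesssim1$. Hence there is an absolute $c>0$ such that, with probability at least $1/2$,
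\[
|t|\ge c\sqrt\theta,\qquad c\le|\Y_{11}|\le1/c .
\]
By (a) and Markov's inequality, there is $C_K$ such that the independent event $\{|b|\le c/2,\ |\Y_{21}|\le C_K\}$ has probability bounded below in terms of $K$. This event is invariant under $\Y_{21}\to-\Y_{21}$, and one of the two signs gives $r\ge|\w_1|$. So all these inequalities hold together with probability bounded below, and then $t^2+r^2\ge c^2$.

If $r\ge c/2$, then $f'\gtrsim1$ on the relevant bounded interval, and the integrand is at least a multiple of $|t|$. If $r<c/2$, then $|t|>\max(r,|b|)$, and the integrand is at least $1/\sqrt2$. In both cases it is at least a multiple of $\sqrt\theta$. This proves the first claim.

Summing squares over an eigenbasis gives $\|\A_g\|_F\gtrsim\|\S_g\|_F$. Also $\sigma_n\ge\|\A_g\|_F/n_g$ for each $g$. Under (A1) take $g$ with $n_g=n_0$, and under (A2) use $n_g\le Kn_0$. \hfill$\Box$

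\subsection{Proof of Lemma \ref{lvar}}
We use the commuting orthogonal projections $\Pi_B=1-E_B$, as in \cite{ES}. Since $\Pi_{\{\beta,\gamma\}}=\Pi_\beta+E_\beta\Pi_\gamma$, and $\Pi_\beta H$ is a conditional expectation of $\Delta_\beta H$, we have
\[
\|\Pi_BH_I\|_2\le2\delta_1,\qquad \|\Pi_B\Pi_{B'}H_I\|_2\le4\delta_2
\]
for disjoint blocks $B,B'$ outside $I$.

Consider (ii). If $I$ and $I'$ are disjoint, then
\[
|E(H_IH_{I'})|=\big|E\{(\Pi_{B_1'}\Pi_{B_2'}H_I)(\Pi_{B_1}\Pi_{B_2}H_{I'})\}\big|\le16\delta_2^2 .
\]
If they share exactly one observation, each has a block disjoint from the other quadruple. Moving only these two projections gives the bound $4\delta_1^2$. Such pairs form a fraction $O(1/n_0)$ of all pairs. The remaining pairs form a fraction $O(n_0^{-2})$, and each contributes at most $\delta_0^2$.

For (i), disjoint pairs contribute at most $4\delta_1^2$. The others form a fraction $O(1/n_0)$ and contribute at most $\delta_0^2$. \hfill$\Box$

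\subsection{Proof of Lemma \ref{lgeo}}
Within sample $g$,
\[
(X_{jk}-X_{lk})^2=c_g(\bms_g)_{kk}(\xi_j^2+\xi_l^2)\,w_{jl,k}^2,\qquad
w_{jl,k}=\frac{\bv_k^T(\xi_j\bu_j-\xi_l\bu_l)}{(\xi_j^2+\xi_l^2)^{1/2}},
\]
for a constant $c_g$ and unit vectors $\bv_k$. The law of $w_{jl,k}$ does not depend on $k$, and $Ew_{jl,k}^2=1$. Conditioning on the radii and on the observation with the smaller radius, (a) gives $P(|w_{jl,k}|\le x)\lesssim\sqrt x$. Hence $E\exp(|\log w_{jl,k}^2|/8)\lesssim1$, whatever the radial law.

Let $\theta_{gk}$ be the centered $U$-statistic with kernel $\log w_{jl,k}^2$, and put $\theta_k=(n_1\theta_{1k}+n_2\theta_{2k})/n$. Then $\log(\hat\D_I)_{kk}-\log D_{kk}-\theta_k$ does not depend on $k$. So we may take $a_k=e^{-\theta_k}$. By (c), $\|\theta_k\|_q\lesssim n_0^{-1/2}$ and $\|e^{\pm\theta_k}\|_q\lesssim1$. Counting the affected pairs gives $\|\Delta_\beta\theta_k\|_q\lesssim n_0^{-1}$ and $\|\Delta_\beta\Delta_\gamma\theta_k\|_q\lesssim n_0^{-2}$. The mean value theorem and H\"older's inequality transfer these bounds to $a_k$. \hfill$\Box$

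\subsection{Proof of Lemma \ref{lfp}}
Let $\Y_1,\ldots,\Y_N$ be the retained errors of one sample. Write $\langle\cdot\rangle=p^{-1}\sum_k$ for averages over coordinates, and $[\,\cdot\,]=N^{-2}\sum_{j\ne l}$ for averages over pairs. Operations on vectors are coordinatewise. For $a\in(0,\infty)^p$ put
\[
z_{jl}=\sqrt p\,U(\Y_j-\Y_l),\quad y_{jl}=\langle az_{jl}^2\rangle,\quad v_{jl}=y_{jl}^{-1/2},\quad
f_k=\frac1{N^3}\sum_j\sum_{l,l'\ne j}z_{jl,k}z_{jl',k}v_{jl}v_{jl'} .
\]
A multiple of $\D\,\diag(a)^{-1}$ solves (\ref{fp}) exactly when $a_kf_k$ does not depend on $k$.

{\it Step 1: a positive representation, and existence.} For distinct $j,l,l'$, consider the triangle with vertices $a^{1/2}\Y_j$, $a^{1/2}\Y_l$, $a^{1/2}\Y_{l'}$. Let $r,r_1,r_2$ be the lengths of the sides $jl$, $jl'$, $ll'$. With $x_{jl}=Y_{jk}-Y_{lk}$ we have $2x_{jl}x_{jl'}=x_{jl}^2+x_{jl'}^2-x_{ll'}^2$. Substituting this in $f_k$ and collecting the coefficients of each square gives
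\begin{equation}\label{pos}
f_k=[\omega z_k^2/y],\qquad
\omega_{jl}=\frac1N\Big\{1+\sum_{l'\ne j,l}\frac{r(r_1+r_2-r)}{2r_1r_2}\Big\}.
\end{equation}
Each summand is nonnegative by the triangle inequality. It is also at most one. Indeed, if $r_2\le r_1$ and $r=r_1-t$, then $|t|\le r_2$ and $(r_1-t)(r_2+t)\le2r_1r_2$. So $1/N\le\omega_{jl}\le1$. The cosines of a triangle sum to at least one, which gives
\[
[\omega]=\langle af\rangle\ge N^{-3}\{N(N-1)+N(N-1)(N-2)/3\}\ge1/4 .
\]

Almost surely no $z_{jl,k}$ vanishes. By (\ref{pos}), $f$ is then continuous and positive on the closed simplex $\{a\ge0,\langle a\rangle=1\}$. By Brouwer's theorem, the map $a\mapsto f^{-1}/\langle f^{-1}\rangle$ has a fixed point. This point is positive and gives a solution. Every solution satisfies $a_kf_k=[\omega]\in[1/4,1]$.

{\it Step 2: bounds for every solution.} Put $\ell(x)=\max\{0,\log x^{-2}\}$, $L_k=[\ell(z_k)]$ and $M_{jl}=\langle\ell(z_{jl})\rangle$. For either kind of average, Jensen's inequality shows that weights $w\in[0,1]$ with average at least $c$ satisfy
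\begin{equation}\label{jen}
\av(wz^2)\ge c\exp\{-\av\ell(z)/c\}.
\end{equation}
Scale a solution $a$ so that one is a median of its coordinates. Sum the identity $a_kf_k=[\omega]$ over the coordinates with $a_k\le1$. Using (\ref{pos}) and $\langle z_{jl}^2\rangle=1$, we get
\[
1/8\le[\omega]/2\le[\omega\min(1,1/y)] .
\]
Apply (\ref{jen}) over pairs with the weights $\omega\min(1,1/y)$, and over coordinates with the weights $1\{a_k\ge1\}$. This yields
\begin{equation}\label{apr}
f_k\ge e^{-8L_k}/8,\qquad y_{jl}\ge e^{-2M_{jl}}/2,\qquad f_k\le2[z_k^2e^{2M}] .
\end{equation}
In particular, $1/2\le\langle a\rangle\le8\langle e^{8L}\rangle$.

From now on assume (A1) and that $\lambda$ is small. A difference of two independent spherical vectors is spherical. So $z_{jl}$ has the law of $G/\langle G^2\rangle^{1/2}$ with $G\sim N(\bm0,\R)$. By (\ref{lin}), $\|z_{jl,k}\|_q\lesssim1$. Also $\ell(z_{jl,k})\le\ell(G_k)+\log(1+\langle G^2\rangle)$, which gives $E\exp\{\ell(z_{jl,k})/8\}\lesssim1$.

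Theorem 1(i) of \cite{CDP} states that $E\prod_k\phi_k(G_k)\le\prod_k\|\phi_k(G_k)\|_r$ for nonnegative $\phi_k$ whenever $\lambda_{\max}(\R)\le r$. Taking $r=p\lambda$, we obtain for $4q\lambda\le1$
\[
Ee^{q\langle\ell(G)\rangle}\le\{Ee^{q\lambda\ell(G_1)}\}^{1/\lambda}\le\{Ee^{\ell(G_1)/4}\}^{4q}.
\]
Hence $\|e^{M_{jl}}\|_q\lesssim1$.

Call a variable $F\ge0$ {\it tame} if $\|(F-C)_+\|_q\lesssim N^{-1/2}$ for an absolute constant $C$. Sums, products, fixed positive powers and coordinate averages of tame variables are tame. By (c), $e^{L_k}$ is tame, and so is the pair average of any nonnegative kernel with bounded moments. Below, $F$ and $F_k$ denote tame variables, with bounds uniform in $k$, that may change from line to line. Rescale the solution so that $\langle a\rangle=1$. Then (\ref{apr}) gives
\begin{equation}\label{env}
a_k+1/a_k+f_k+1/f_k\le F_k,\qquad v_{jl}\le Fe^{M_{jl}} .
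\end{equation}

{\it Step 3: consistency.} Let $\Gamma_{kk'}=[(z_k^2-1)(z_{k'}^2-1)]$ and $\varepsilon^2=\|\Gamma\|_F/p$. For every $b\in\mathbb R^p$,
\begin{equation}\label{op}
[\langle b(z^2-1)\rangle^2]=p^{-2}b^T\Gamma b\le\varepsilon^2\langle b^2\rangle .
\end{equation}
Since $\|\langle G^2\rangle-1\|_q\lesssim\nu\le\sqrt\lambda$, we have $\|z_{jl,k}-G_k\|_q\lesssim\sqrt\lambda$ in the representation above. Thus $|E\Gamma_{kk'}|\le2R_{kk'}^2+C\sqrt\lambda$. Using $p^{-2}\sum R_{kk'}^4\le\nu^2\le\lambda$ and (c), we get
\begin{equation}\label{eps}
\|(\varepsilon^2-C\sqrt\lambda)_+\|_q\lesssim N^{-1/2},\qquad\|\varepsilon\|_q\lesssim\eta .
\end{equation}

Let $f_k^\circ$ be $f_k$ with every $v_{jl}$ replaced by one. We have $y_{jl}-1=\langle a(z_{jl}^2-1)\rangle$ and $|v_{jl}-1|\le v_{jl}|y_{jl}-1|$. The Cauchy--Schwarz inequality, (\ref{env}) and (\ref{op}) therefore give $|f_k-f_k^\circ|\le F_k\varepsilon$. By (c), $f_k^\circ$ is within $O(N^{-1/2})$ of $p(\A_1)_{kk}$ in $L^q$. By Lemma \ref{lmom}(iii), $p(\A_1)_{kk}=\tau+O(\sqrt\lambda)$. Using $a=f^{-1}/\langle f^{-1}\rangle$, and then $y_{jl}-1=\langle(a-1)z_{jl}^2\rangle$, we obtain in turn
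\begin{equation}\label{con}
\|f_k-\tau\|_q\lesssim\eta,\qquad\|a_k-1\|_q\lesssim\eta,\qquad\|v_{jl}-1\|_q\lesssim\eta .
\end{equation}

{\it Step 4: differences.} Replace $\Y_1$ by an independent copy, mark the new quantities by a tilde, and put $\Theta=\langle(a-\tilde a)^2\rangle^{1/2}$. Let $\psi_k/N$ be the contribution to $f_k$ of the triples that contain the index $1$. Then $\|\psi_k\|_q\lesssim1$. For pairs that do not contain this index,
\[
y_{jl}-\tilde y_{jl}=\langle(a-\tilde a)(z_{jl}^2-1)\rangle,\qquad
|v_{jl}-\tilde v_{jl}|\le(v_{jl}+\tilde v_{jl})^3|y_{jl}-\tilde y_{jl}| .
\]
The Cauchy--Schwarz inequality, (\ref{env}) and (\ref{op}) now give
\begin{equation}\label{dif}
|f_k-\tilde f_k-(\psi_k-\tilde\psi_k)/N|\le F_k\varepsilon\Theta .
\end{equation}
Since $\langle f^{-1}\rangle=1/[\omega]\ge1$,
\[
|a_k-\tilde a_k|\le|f_k^{-1}-\tilde f_k^{-1}|+\tilde a_k\langle|f^{-1}-\tilde f^{-1}|\rangle .
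\]
Combining this with (\ref{env}) and (\ref{dif}), we find
\[
\Theta\le H/N+F\varepsilon\Theta,\qquad\|H\|_q\lesssim1 .
\]
For small $\lambda$, tameness and (\ref{eps}) give $P(F\varepsilon>1/2)\lesssim N^{-q}$ for every $q$. Outside this event $\Theta\le2H/N$. On it, $\Theta$ is still bounded by a tame variable. So $\|\Theta\|_q\lesssim1/N$.

Let $\psi_k^\circ$ be $\psi_k$ with every $v_{jl}$ replaced by one. By (\ref{eps}), (\ref{con}) and (\ref{dif}),
\[
\|\Delta_1f_k-\Delta_1\psi_k^\circ/N\|_q\lesssim\eta/N .
\]
Only $O(N)$ triples contain both indices $1$ and $2$, so $\|\Delta_2\Delta_1\psi_k^\circ\|_q\lesssim1/N$. It follows that $\|\Delta_1f_k\|_q\lesssim1/N$ and $\|\Delta_2\Delta_1f_k\|_q\lesssim\eta/N$. The same argument applies to any two indices. Thus $f_k$ is regular of size one with limit $\tau$, and $\|1/f_k\|_q\lesssim1$.

Finally, let $f_{gk}$ denote $f_k$ for sample $g$, and put $\pi_k=D_{kk}/\tr(\D)$. The trace normalization gives
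\[
(\hat\D_I)_{kk}=\frac{pD_{kk}}{\tr(\D)}\sum_{g=1}^2\frac{n_g}{n}\,\frac{f_{gk}}{\sum_l\pi_lf_{gl}} .
\]
By the rules for regular variables, the last sum and its reciprocal are regular of size one with limit one. \hfill$\Box$

\end{document}
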